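# Büchi Automata as Small Unions of Deterministic Automata

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the $2^{\Theta(n\log n)}$ cost of determinizing Büchi automata can be avoided if the result is allowed to be a union of deterministic automata. Every $n$-state nondeterministic Büchi automaton is equivalent to a union of deterministic one-pair Rabin automata with $2^{O(n\sqrt{\log n})}$ states *in total*. Equivalently, this many states suffice for an automaton whose only nondeterminism is the choice of its initial state. If the number of components is unrestricted, then $2^{O(n\log\log n)}$ states per component suffice. Both bounds carry over to the deterministic Büchi automata in McNaughton's normal form. To our knowledge, the best previous bound for either measure was $2^{O(n\log n)}$. Intersections allow no such saving, since some component may need $n!$ states. For unions we prove a lower bound of $2^n-1$, so the exact growth rate remains open.

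## Introduction

*Determinization* is the step through which automata on infinite words are used in reactive synthesis and in probabilistic verification (Pnueli and Rosner 1989; Courcoubetis and Yannakakis 1995). It rests on a theorem of McNaughton (1966), which has two standard forms. For every nondeterministic Büchi automaton (NBA) $\mathcal A$: (1) $L(\mathcal A)$ is the language of one deterministic Muller or Rabin automaton; (2) $L(\mathcal A)$ is a finite union of sets $L(\mathcal G)\setminus L(\mathcal B)$, where $\mathcal G$ and $\mathcal B$ are deterministic Büchi automata (DBAs). We call (2) the *normal form*.

The cost of (1) is known. If $\mathcal A$ has $n$ states, then $2^{O(n\log n)}$ states suffice (Safra 1988), and $2^{\Omega(n\log n)}$ are needed under all the usual acceptance conditions (Michel 1988; Löding 1999; Yan 2008). For transition-based Rabin automata the bounds meet, at roughly $(1.65n)^n$ (Schewe 2009; Colcombet and Zdanowski 2009).

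Much less is known about the cost of (2), although this form underlies the safety-progress hierarchy (Manna and Pnueli 1990) and compositional translations (Esparza, Křetínský, and Sickert 2020). The lower bounds concern the product of all the DBAs, and a product can be far larger than the sum of its factors. The upper bound comes from determinizing first and then reading off the Rabin pairs, which makes every factor as large as the whole. To our knowledge, nothing better than $2^{O(n\log n)}$ was known for the sum of the sizes, or even for the largest size.

*Does the normal form also need $2^{\Omega(n\log n)}$ states? We prove that it does not.*

We give two explicit constructions. The first has total size $2^{O(n\sqrt{\log n})}$ (Theorem 1). The second has many more components, but each has only $(O(\log n))^n$ states (Theorem 2).

Both exploit the same freedom. A single deterministic automaton must keep all potentially accepting runs under observation, and may hold up to $n$ nested sets of states to do so. A component of a union may instead be told in advance, whenever it splits the runs into two parts, which part contains an accepting run. If the splits are balanced, few of them are needed. The difficulty is to find balanced splits deterministically, since an automaton cannot see which of its current states lie on infinite runs.

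We also show that the saving is specific to unions: in an intersection of deterministic automata, one component may need $n!$ states (Theorem 3).

## Preliminaries

Logarithms are in base 2. A statement holds for *late* $t$ if it holds for all but finitely many $t\in\mathbb N$.

**Büchi automata.** An NBA is a tuple $\mathcal A=(\Sigma,Q,I,\Delta,F)$ with initial states $I\subseteq Q$, transitions $\Delta\subseteq Q\times\Sigma\times Q$, and *accepting transitions* $F\subseteq\Delta$. A run $\rho=\rho_0\rho_1\cdots$ on $w=w_0w_1\cdots$ starts in $I$, and is accepting if it takes transitions from $F$ infinitely often. State-based acceptance is a special case. We write $\delta(X,a)$ for the set of $a$-successors of $X\subseteq Q$, and $\delta_F(X,a)$ for those reached by accepting transitions. Throughout, $n=|Q|\ge2$.

**Deterministic automata.** A *deterministic automaton* has one initial state and a total transition function. Whether it accepts a word depends only on the set of transitions taken infinitely often. Its *size* is its number of states.

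In a *one-pair Rabin automaton*, some transitions are red and some are green. It accepts if it sees red finitely often and green infinitely often. Its language is therefore $L(\mathcal G)\setminus L(\mathcal B)$ for two DBAs of the same size.

**Regions.** Fix $\mathcal A$ and $w$. The reachable sets are $S_0=I$ and $S_{t+1}=\delta(S_t,w_t)$. A *vertex* is a pair $(q,t)$ with $q\in S_t$, and $t$ is its *time*. The vertices *of* a run $\rho$ are the pairs $(\rho_t,t)$.

A *region* is a set $R$ of vertices, and $R_t=\{q:(q,t)\in R\}$. Thus $S$ is the region of all vertices. A run $\rho$ *settles in* $R$ if $\rho_t\in R_t$ for late $t$.

## Trackers

Both constructions use the following variant of the breakpoint construction (Miyano and Hayashi 1984).

A *tracker* in a region $R$ produces regions $V\subseteq P\subseteq R$, starting from $P_0=V_0=\emptyset$. At each time it may perform one *event*, either a *restart* or a *step*, according to a rule to be specified. Put

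$$
(P_t^+,V_t^+)=\begin{cases}(R_t,\emptyset)&\text{if it restarts at time }t,\\ (V_t,\emptyset)&\text{if it steps at time }t,\\ (P_t,V_t)&\text{otherwise,}\end{cases}
$$

and

$$
P_{t+1}=\delta(P_t^+,w_t)\cap R_{t+1},\qquad V_{t+1}=\big(\delta(V_t^+,w_t)\cup\delta_F(P_t^+,w_t)\big)\cap R_{t+1}.
$$

Intuitively, $P$ follows the runs selected at the last event, and $V$ holds those that have since taken an accepting transition. The next two lemmas hold for every rule (the proofs are in the supplement).

**Lemma 1.** *If a tracker restarts finitely often, steps infinitely often, and has $P_t\neq\emptyset$ infinitely often, then $w\in L(\mathcal A)$.*

**Lemma 2.** *Let $\rho$ be an accepting run that settles in $R$.*

1. *Let $s$ be late and $t>s$, with no event strictly between $s$ and $t$. If $\rho_s\in P_s^+$ then $\rho_t\in P_t$, and if $\rho_s\in V_s^+$ then $\rho_t\in V_t$.*
2. *If there are finitely many events, then $\rho$ settles in $V$ or in $R\setminus P$.*

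## Unions of Small Total Size

**Theorem 1.** *Every $n$-state NBA is equivalent to a union of $2^{n^{o(1)}}$ deterministic one-pair Rabin automata whose sizes sum to $2^{O(n\sqrt{\log n})}$.*

Each component is a stack of trackers. A tracker makes its decisions by counting vertices in small sets that an accepting run has to visit.

A *sampling* $C$ assigns to some of the times $t$ a finite set $C_t$ of vertices, called a *sample*. Every vertex of $C_t$ must have a time in $(t',t]$, where $t'$ is the previous time at which $C$ is defined ($t'=-1$ if there is none).

**Definition 1.** A pair $(R,C)$ of a region and a sampling *follows* a run $\rho$ *within* $b$ if $\rho$ settles in $R$, $C$ is defined infinitely often, and every late sample contains a vertex of $\rho$ and has at most $b$ vertices.

Note that this forces $b\ge1$. We will show that a tracker either certifies acceptance or lets us decrease $b$. Put $\lambda=2^{\sqrt{\log n}}\ge2$. The construction has four steps.

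**Step 1.** A *plan* is a word $x=x_0\cdots x_{m-1}$ over $\{\mathsf{in},\mathsf{out},\mathsf{cut}\}$, possibly empty. It determines the numbers

$$
b_0=n,\qquad \theta_j=\Big\lfloor \frac{b_j}{2\lambda}\Big\rfloor,\qquad b_{j+1}=\begin{cases}2\theta_j&\text{if }x_j=\mathsf{cut},\\ b_j-\theta_j-1&\text{otherwise.}\end{cases}
$$

The plan is *admissible* if $b_0,\dots,b_m\geq1$. For each admissible plan we build a component $\mathcal M_x$ with levels $0,\dots,m$.

**Step 2.** Level $j$ receives a region $R^j$ and a sampling $C^j$. For level $0$ these are $R^0=S$ and $C^0_t=S_t\times\{t\}$. The level runs a tracker $(P^j,V^j)$ in $R^j$, whose events occur only at times when $C^j$ is defined. At such a time $t$:

- it restarts if $|C^j_t\cap P^j|\le\theta_j$;
- otherwise, it steps if $|C^j_t\setminus V^j|\le\theta_j$.

Let $B^j_t=C^j_s\setminus V^j$ if the latest event of level $j$ up to and including time $t$ is a step at time $s$. Otherwise, and for $t=-1$, let $B^j_t=\emptyset$. Thus $|B^j_t|\le\theta_j$ always.

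**Step 3.** For $j<m$, the input of level $j+1$ depends on $x_j$.

1. If $x_j=\mathsf{in}$, then $R^{j+1}=V^j$, and $C^{j+1}_t=C^j_t\cap R^{j+1}$ whenever $C^j_t$ is defined.
2. If $x_j=\mathsf{out}$, then $R^{j+1}=R^j\setminus P^j$, and $C^{j+1}$ is defined as in the previous case.
3. If $x_j=\mathsf{cut}$, then $R^{j+1}=R^j$. The sample $C^{j+1}_t$ is defined only when level $j$ restarts at time $t$, and then
$$C^{j+1}_t=B^j_{t-1}\cup(C^j_t\cap P^j).$$

In each case $C^{j+1}$ is a sampling. In the third case this holds because both parts come from samples of $C^j$ taken after the previous restart. Note that a level never depends on the levels after it.

**Step 4.** Restarts of level $m$ are red, and its steps are green. The result is the union of the components $\mathcal M_x$ over all admissible plans $x$.

**Example 1.** Let $\mathcal A$ have an initial state $p$ with loops on $a$ and $b$, an $a$-transition from $p$ to $q$, and an accepting $a$-loop on $q$. It accepts the words with finitely many $b$'s. Here $n=\lambda=2$ and $\theta_0=0$. On an accepted word, level 0 eventually has $P^0_t=\{p,q\}$ and $V^0_t=\{q\}$, and performs no further events. Under the plan $\mathsf{in}$, level 1 then works in a region with $R^1_t=\{q\}$, and steps at all late times.

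The heart of the argument is the following proposition.

**Proposition 1.** *Let $x$ be an admissible plan of length $m$, and let $\rho$ be an accepting run on $w$. Suppose that $(R^m,C^m)$ follows $\rho$ within $b_m$, and that $\mathcal M_x$ rejects $w$. Then for some choice of $x_m$, the pair $(R^{m+1},C^{m+1})$ follows $\rho$ within $b_{m+1}$.*

*Proof.* We drop the index $m$. Since $\mathcal M_x$ rejects, the last tracker either has finitely many events or restarts infinitely often.

Suppose that it has finitely many events. Every late sample fails both tests of Step 2, so $|C_t\cap P|\ge\theta+1$ and $|C_t\setminus V|\ge\theta+1$. Hence each of $C_t\cap(R\setminus P)$ and $C_t\cap V$ has at most $b-\theta-1$ vertices. By Lemma 2(2), $\rho$ settles in $V$ or in $R\setminus P$. Choose $\mathsf{in}$ or $\mathsf{out}$ accordingly. The vertex of $\rho$ in a late sample then belongs to the new region, and so to the new sample.

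Suppose that it restarts infinitely often, and choose $\mathsf{cut}$. There are infinitely many new samples, each with at most $2\theta$ vertices. Let $t$ be a late restart, and let $s<t$ be the time of the preceding event. We claim that $B_{t-1}$ contains a vertex of $\rho$, or else $\rho_s\in P_s^+$.

- If the event at $s$ is a restart, then $\rho_s\in R_s=P_s^+$.
- If it is a step, take a vertex $(\rho_r,r)\in C_s$. If this vertex is outside $V$, it belongs to $B_{t-1}$. Otherwise $\rho_r\in V_r$. The sampling $C$ is undefined on $[r,s)$, so no event occurs there, and Lemma 2(1) gives $\rho_s\in V_s=P_s^+$.

This proves the claim. If $\rho_s\in P_s^+$, then by Lemma 2(1) the region $P$ contains all vertices of $\rho$ with times in $(s,t]$. One of these lies in $C_t$, and hence in $C_t\cap P$. In either case the new sample contains a vertex of $\rho$. ∎

The samples may contain vertices with arbitrarily old times. However, an automaton only needs to remember which regions these vertices belong to. This gives the following bound (the proof is in the supplement).

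**Proposition 2.** *If $x$ is admissible, has length $m$, and contains $\mathsf{cut}$ exactly $\ell$ times, then $\mathcal M_x$ can be implemented as a deterministic one-pair Rabin automaton of size at most*
$$3^{m+1}\big((m+2)\,3^{\ell+1}\big)^{3n/2}.$$

*Proof of Theorem 1.* A $\mathsf{cut}$ gives $b_{j+1}\le b_j/\lambda$. The other two instructions give $b_{j+1}<b_j(1-\frac1{2\lambda})$. So every admissible plan satisfies
$$1\le b_m\le n\,\lambda^{-\ell}e^{-(m-\ell)/(2\lambda)}.$$
Hence $\ell\le\sqrt{\log n}$ and $m\le m^*$, where
$$m^*=2\lambda\ln n+\sqrt{\log n}=2^{O(\sqrt{\log n})}=n^{o(1)}.$$
There are at most $3^{m^*+1}$ admissible plans. By Proposition 2, each component has size $2^{O(n\sqrt{\log n})}$, and so does their sum.

Suppose that $\mathcal M_x$ accepts $w$. At every step of its last level, the current sample meets $P^m$, since otherwise the level would restart. Distinct samples have disjoint ranges of times, so $P^m_t\ne\emptyset$ infinitely often. By Lemma 1, $w\in L(\mathcal A)$.

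Conversely, let $\rho$ be an accepting run on $w$. The pair $(R^0,C^0)$ follows $\rho$ within $n$. Start from the empty plan, and extend it by Proposition 1 for as long as its component rejects $w$. Each extension is admissible, since following a run within $b$ forces $b\ge1$. Admissible plans have bounded length, so we reach a component that accepts $w$. ∎

**Remark 1.** The two kinds of instruction have different costs. Levels of type $\mathsf{in}$ or $\mathsf{out}$ produce nested sets, and $k$ nested sets take only $(k+1)^n$ values. A $\mathsf{cut}$ level keeps running alongside the later levels, and its sets need not be nested with theirs. The choice of $\lambda$ balances the two costs.

## Unions of Small Components

We now minimize the size of the largest component, and allow doubly exponentially many components.

**Theorem 2.** *Every $n$-state NBA is equivalent to a finite union of deterministic one-pair Rabin automata, each of size at most*
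$$(2\log n+4)^n\cdot2^{7n}\cdot(3n)^{2\log n}=(O(\log n))^n.$$

This time all the sets will be nested. Each component finds its splits by trying candidates from a fixed cyclic list.

### Flows and balanced splits

The *width* of a region $R$ is $\mathrm{wd}(R)=\liminf_t|R_t|$. A *flow in* $R$ is a region $M\subseteq R$ such that $M_{t+1}=\delta(M_t,w_t)\cap R_{t+1}$ for late $t$. Its *sides* are $M$ and $R\setminus M$. A run that settles in $R$ settles in one of the two sides, because once it is in $M$ at a late time it stays there.

The *balance* of $R$ is
$$\beta(R)=\max_{M\text{ a flow in }R}\ \min\{\mathrm{wd}(M),\mathrm{wd}(R\setminus M)\}\ \le\ n/2.$$
A flow attaining the maximum is *optimal*. The proofs of the next three lemmas are in the supplement.

**Lemma 3.** *Let $R'$ be a side of an optimal flow in $R$, and let $R''$ be a side of an optimal flow in $R'$. Then $\beta(R')\le\beta(R)$ and $\beta(R'')\le\beta(R)/2$.*

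When the balance is zero, a single tracker suffices. Call a tracker *plain* if it restarts when $P_t=\emptyset$, and otherwise steps when $V_t=R_t$.

**Lemma 4.** *If $\beta(R)=0$ and some accepting run settles in $R$, then the plain tracker in $R$ restarts finitely often and steps infinitely often.*

### Finding an optimal flow

Let $1\le k\le n$ and $N_k=3n\binom nk$. A *$k$-list* is a sequence $\sigma=\sigma_0\cdots\sigma_{N_k-1}$ of $k$-element subsets of $Q$.

The *chooser* for $\sigma$ in $R$ maintains a set $M_t\subseteq R_t$ and a pointer $p$, initially $0$. At time $t$ it computes $K=\delta(M_{t-1},w_{t-1})\cap R_t$, with $K=\emptyset$ at time $0$.

- If $|K|\ge k$ and $|R_t\setminus K|\ge k$, it sets $M_t=K$.
- Otherwise it *fails*: it sets $M_t=\sigma_p\cap R_t$ and increments $p$ modulo $N_k$.

**Lemma 5.** *If $k=\beta(R)\ge1$, then there is a $k$-list whose chooser in $R$ fails finitely often. The region $M$ produced by this chooser is an optimal flow in $R$.*

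It is important that the entries of the list have only $k$ elements. Since $k$ decreases geometrically from level to level, all the pointers together will take only $2^{O(n)}$ values.

*Proof of Theorem 2.* A component is specified by a number $m\ge0$ and, for each $i<m$, the following data:

- an integer $k_i$ with $1\le k_i\le n/2^{1+\lfloor i/2\rfloor}$;
- a $k_i$-list;
- a choice of side.

The first condition forces $m\le2\log n$, so there are finitely many components. Put $R^0=S$. For $i<m$, the component runs the chooser for the $i$th list in $R^i$, producing a region $M^i$. It lets $R^{i+1}$ be $M^i$ or $R^i\setminus M^i$, according to the choice of side. Finally it runs the plain tracker in $R^m$, with restarts red and steps green.

If a component accepts $w$, then $P_t\ne\emptyset$ at each of its infinitely many steps. So $w\in L(\mathcal A)$ by Lemma 1.

Conversely, let $\rho$ be an accepting run on $w$. We select a component level by level, so that $\rho$ settles in every $R^i$. While $\beta(R^i)\ge1$, put $k_i=\beta(R^i)$, take a list from Lemma 5, and choose the side in which $\rho$ settles. By Lemma 3, $k_i\le n/2^{1+\lfloor i/2\rfloor}$. So the process stops at some $m$ with $\beta(R^m)=0$. By Lemma 4, the selected component accepts $w$.

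A state consists of the pointers and the chain
$$R^0_t\supseteq\dots\supseteq R^m_t\supseteq P_t\supseteq V_t.$$
The chain determines every $M^i_t$ and the current event, and takes at most $(m+4)^n$ values. For $k\le n/2^j$ we have $\binom nk\le(en/k)^k\le(e2^j)^{n/2^j}$. Each $j\ge1$ serves for at most two levels, so
$$\log\prod_{i<m}\binom n{k_i}\le2n\sum_{j\ge1}\frac{j+\log e}{2^j}=2n(2+\log e)<7n.$$
The pointers therefore take at most $(3n)^m2^{7n}$ values. ∎

### Consequences

**Corollary 1.** *Let $\mathcal A$ be an $n$-state NBA.*

1. *$L(\mathcal A)$ has a normal form whose DBAs have total size $2^{O(n\sqrt{\log n})}$, and one in which every DBA has size $(O(\log n))^n$.*
2. *$\mathcal A$ is equivalent to a one-pair Rabin automaton with a deterministic transition function, several initial states, and $2^{O(n\sqrt{\log n})}$ states.*
3. *If $\mathcal A$ accepts exactly one of two infinite words, then so does some DBA of size $(O(\log n))^n$.*

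*Proof.* For (1), write each component as a difference of two DBAs. For (2), take the disjoint union of the components of Theorem 1. For (3), some DBA in the second normal form of (1) must distinguish the two words. ∎

**Remark 2.** A nondeterministic Rabin automaton with $n$ states and $d$ pairs is a union of $d$ NBAs with $2n$ states each. So it has a decomposition of total size $d\cdot2^{O(n\sqrt{\log n})}$, and one with components of size $2^{O(n\log\log n)}$ independently of $d$. This includes parity automata.

## Lower Bounds

The components of a union must be exponential, and those of an intersection gain nothing in the order of the exponent. The proof is in the supplement, and uses an alphabet that depends on $n$.

**Theorem 3.** *For every $n\ge2$ there is an $n$-state NBA $\mathcal A$ such that, for all deterministic automata $\mathcal M_1,\dots,\mathcal M_d$:*

1. *if $L(\mathcal A)=\bigcup_iL(\mathcal M_i)$, then some $\mathcal M_i$ has at least $2^n-1$ states;*
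2. *if $L(\mathcal A)=\bigcap_iL(\mathcal M_i)$, then some $\mathcal M_i$ has at least $n!$ states.*

In particular, Theorems 1 and 2 fail for the complement of an NBA.

## Related Work

The closest earlier constructions determinize in modules. Fisman and Lustig (2015) run one automaton for each possible width of the skeleton tree of Kähler and Wilke (2008). Li et al. (2022) treat the strongly connected components of the NBA separately. John et al. (2021) split an Emerson-Lei condition into disjuncts and determinize each one. These works aim at a single deterministic automaton, and do not lower the worst-case exponent $n\log n$ for general NBAs.

Other relaxations of determinism reach $2^{O(n)}$ states, notably limit-determinism (Courcoubetis and Yannakakis 1995) and finite ambiguity (Löding and Pirogov 2018). Those automata make nondeterministic choices at arbitrarily late positions, whereas ours make one choice before reading the word. On finite words, automata of the latter kind are known as multiple-entry automata (Holzer, Salomaa, and Yu 2001).

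Several of our ingredients have precedents. Nesting breakpoint constructions is the idea behind Safra's trees (Safra 1988). Recursing with a shrinking size bound is reminiscent of the parity-game algorithm of Parys (2019). The union bound in Lemma 5 is the argument used for universal traversal sequences (Aleliunas et al. 1979). Theorem 3 adapts the permutation argument of Michel (1988) and the full automata of Yan (2008).

## Conclusion

We showed that McNaughton's normal form is asymptotically cheaper than determinization. Its total size is $2^{O(n\sqrt{\log n})}$, and its components can be made as small as $2^{O(n\log\log n)}$. The improvement is asymptotic, and the constants are not tuned for practice.

We have not determined the exact cost. For both measures, our lower bound for unions is only $2^n-1$. It remains open whether $2^{O(n)}$ is achievable, and whether general Boolean combinations can be smaller than unions.

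## Supplement to "Trackers"

### Proof of Lemma 1

Let $t_1<t_2<\cdots$ be the times of the steps after the last restart, and put $X_j=V_{t_j}=P^+_{t_j}$. Since $V^+_{t_j}=\emptyset$, induction on $t\in(t_j,t_{j+1}]$ shows the following. Every state of $P_t$ is reached from $X_j$ by a path on $w_{t_j}\cdots w_{t-1}$, and every state of $V_t$ is reached by such a path containing an accepting transition. In particular, every state of $X_{j+1}$ is reached from $X_j$ through an accepting transition.

If some $X_j$ were empty, then $P_t$ would be empty for all $t>t_j$. So all the $X_j$ are nonempty. By König's lemma there is an infinite path through $X_1,X_2,\dots$ with an accepting transition between any two consecutive sets. Since $X_1\subseteq S_{t_1}$, this path extends backwards to an accepting run on $w$. ∎

### Proof of Lemma 2

Let $t$ be late, so that $\rho_{t+1}\in R_{t+1}$. The update rule gives three implications:

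- if $\rho_t\in P_t^+$, then $\rho_{t+1}\in P_{t+1}$;
- if $\rho_t\in V_t^+$, then $\rho_{t+1}\in V_{t+1}$;
- if $\rho_t\in P_t^+$ and $\rho$ takes an accepting transition at time $t$, then $\rho_{t+1}\in V_{t+1}$.

The first two give (1) by induction. For (2), suppose that $\rho$ does not settle in $R\setminus P$. Then it is in $P$ at some late time after the last event. It stays in $P$, enters $V$ with its next accepting transition, and stays in $V$. ∎

## Supplement to "Unions of Small Total Size"

### Proof of Proposition 2

The *colour* of a pair $(q,t)$ records, for every level $j$, which of $R^j_t,P^j_t,V^j_t$ contain $q$.

We first count the possible colours. There is one colour for $q\notin S_t$. Otherwise, since $R^0\supseteq\dots\supseteq R^m$, there is a last level $j$ with $q\in R^j_t$.

- At levels after $j$, the state $q$ is in none of the sets.
- At level $j$, and at each earlier $\mathsf{cut}$ level, it is in one of the three parts $R\setminus P$, $P\setminus V$ and $V$.
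- At an earlier $\mathsf{in}$ or $\mathsf{out}$ level, its part is determined by the plan.

So the colours come from a fixed set of size $\kappa\le1+(m+1)3^{\ell+1}$, and $\kappa+1\le(m+2)3^{\ell+1}$.

The state of the automaton at time $t$ consists of:

1. the colour of $(q,t)$, for every $q\in Q$;
2. the event, if any, of every level at time $t$;
3. the multiset of colours of $B^j_t$, for every $\mathsf{cut}$ level $j$.

We check that this state and the letter $w_t$ determine the next state. Items (1) and (2) give the sets $P_t^+$ and $V_t^+$ of all levels. From these we compute
$$R^0_{t+1},\ P^0_{t+1},\ V^0_{t+1},\ R^1_{t+1},\ \dots$$
in this order. None of these sets depends on the events at time $t+1$. This gives the new item (1), and the multiset of colours of $C^0_{t+1}$.

Now process the levels in increasing order. If $C^j_{t+1}$ is undefined, then level $j$ has no event, $B^j$ is unchanged, and $C^{j+1}_{t+1}$ is undefined. Otherwise we know the multiset of colours of $C^j_{t+1}$, and both tests of Step 2 are counts in it. The multisets for $B^j_{t+1}$ and $C^{j+1}_{t+1}$ are then obtained by selecting colours and, at a restart of a $\mathsf{cut}$ level, adding the stored multiset for $B^j_t$. This addition is correct because the two sets come from different samples and are disjoint.

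The transition is red or green according to the new event of level $m$. The initial state is obtained by processing time $0$ in the same way.

Item (1) takes at most $\kappa^n$ values, and item (2) at most $3^{m+1}$. The multiset for level $j$ has at most $\theta_j$ elements, so it takes at most $(\kappa+1)^{\theta_j}$ values. If level $j$ is preceded by $h$ $\mathsf{cut}$ levels, then $\theta_j\le n/(2\lambda^{h+1})$. Hence the thresholds of the $\mathsf{cut}$ levels sum to at most $n/(2(\lambda-1))\le n/2$. The number of states is therefore at most $3^{m+1}(\kappa+1)^{3n/2}$. ∎

## Supplement to "Unions of Small Components"

### Proof of Lemma 3

Let $M$ be a flow in $R$. We use three facts.

- *A flow $N$ in $M$ is a flow in $R$.* For late $t$, the set $\delta(N_t,w_t)\cap R_{t+1}$ is contained in $M_{t+1}$, and so it equals $N_{t+1}$.
- *If $N$ is a flow in $R\setminus M$, then $M\cup N$ is a flow in $R$.* For late $t$, the successors of $M_t$ in $R_{t+1}$ form $M_{t+1}$, and the successors of $N_t$ in $R_{t+1}\setminus M_{t+1}$ form $N_{t+1}$.
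- *If $M\subseteq U\subseteq R$, then $M$ is a flow in $U$.* This is immediate from the definition.

Call a partition $Z^1,\dots,Z^h$ of $R$ *ordered* if every union $Z^1\cup\dots\cup Z^j$ is a flow in $R$. If $N$ is a flow in $Z^j$, then replacing $Z^j$ by the two pieces $N$ and $Z^j\setminus N$ gives another ordered partition. Indeed, $Z^1\cup\dots\cup Z^{j-1}\cup N$ is a flow in $Z^1\cup\dots\cup Z^j$ by the last two facts, and hence in $R$ by the first.

Start with the ordered partition of $R$ into the two sides of the given optimal flow. Split $R'$ by its given optimal flow $N$. Some initial union of the three resulting pieces contains $N$ and is disjoint from $R'\setminus N$. Hence $\beta(R)\ge\beta(R')$. The same argument gives $\beta(R')\ge\beta(R'')$.

Now split $R''$ by an optimal flow as well. We obtain an ordered partition of $R$ into four pieces, each of width at least $\beta(R'')$. The width of a disjoint union is at least the sum of the widths. So the union of the first two pieces is a flow whose sides both have width at least $2\beta(R'')$. ∎

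### Proof of Lemma 4

Let $\rho$ be an accepting run that settles in $R$. Suppose first that there are finitely many events. Then $P$ is a flow in $R$, and $P_t\ne\emptyset$ and $V_t\ne R_t$ for late $t$. By Lemma 2(2) there are two cases.

- If $\rho$ settles in $R\setminus P$, then both sides of $P$ have positive width.
- If $\rho$ settles in $V$, take a late time $s$. Define a flow $N$ by $N_t=\emptyset$ for $t<s$, $N_s=\{\rho_s\}$, and $N_{t+1}=\delta(N_t,w_t)\cap R_{t+1}$ for $t\ge s$. It contains $\rho$ from time $s$ on, and is contained in $V$. So both sides of $N$ have positive width.

Both cases contradict $\beta(R)=0$. Hence there are infinitely many events.

Every event of a plain tracker sets $P_s^+=R_s$. After a late event at time $s$ we therefore have $\rho_s\in P_s^+$. By Lemma 2(1), $P_t\ne\emptyset$ at the time $t$ of the next event, so that event is a step. Thus all late events are steps. ∎

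### Proof of Lemma 5

Let $M^*$ be an optimal flow in $R$. Choose $T$ such that, at all times $t\ge T$, the flow equation holds for $M^*$ and both of its sides have at least $k$ states. Call a $k$-element set $X\subseteq R_t$ a *seed* at time $t$ if a chooser that holds $M_t=X$ never fails after time $t$.

*There is a seed at every time $t\ge T$.* For each vertex of $M^*$ with time greater than $t$, fix one predecessor in $M^*$ as its parent. For $s\ge t$, let $A_s\subseteq M^*_t$ be the set of time-$t$ ancestors of the states in $M^*_s$. Then $A_t\supseteq A_{t+1}\supseteq\cdots$. Order $M^*_t$ so that every $A_s$ is an initial segment, and let $X$ consist of its first $k$ elements.

Define $X_t=X$ and $X_{s+1}=\delta(X_s,w_s)\cap R_{s+1}$. Then $X_s\subseteq M^*_s$, so $|R_s\setminus X_s|\ge k$. Moreover, for each $s$ one of the following holds.

- $X\subseteq A_s$. Then the $k$ elements of $X$ have distinct descendants in $X_s$.
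- $A_s\subseteq X$. Then $X_s=M^*_s$.

In both cases $|X_s|\ge k$. Hence $X$ is a seed.

*Some list hits a seed.* Put $c=\binom nk$ and $N=N_k=3nc$. Choose the entries of $\sigma$ independently and uniformly. Fix any values of $M_T$ and of the pointer, and run the chooser from this configuration at time $T$.

Its first $N$ failures read distinct entries of $\sigma$. The time of each of these failures is determined by the entries read before it. So, conditionally on those entries, the new entry is a seed with probability at least $1/c$, in which case there is no further failure. The probability of more than $N$ failures is thus at most $(1-1/c)^N\le e^{-3n}$.

There are at most $2^nN\le3n4^n$ configurations, and $3n(4/e^3)^n<1$. So some list $\sigma$ gives at most $N$ further failures from *every* configuration at time $T$. This includes the configuration that its own chooser reaches at time $T$.

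For this list, the chooser fails finitely often. Hence $M$ is a flow, and both of its sides have width at least $k=\beta(R)$. ∎

## Supplement to "Lower Bounds"

### Proof of Theorem 3

Let $Q=I=\{1,\dots,n\}$. The NBA $\mathcal A$ has two families of letters.

- For $q\in Q$ and nonempty $O\subseteq Q$, the letter $a_{q,O}$ has an accepting transition from $q$ to each state of $O$, and no other transitions.
- For permutations $\pi,\pi'$ of $Q$, the letter $a_{\pi,\pi'}$ has a transition from $p$ to $q$ iff $\pi(p)\ge\pi'(q)$. This transition is accepting iff the inequality is strict.

Both parts use the following observation. Let $H$ be a finite, strongly connected graph with letter-labelled edges and an initial vertex. Form its product with $\mathcal M_1,\dots,\mathcal M_d$, and take a reachable bottom strongly connected component $K$. Every vertex of $H$ occurs in some node of $K$. Let $y$ label an infinite path from the initial node that enters $K$ and takes every edge of $K$ infinitely often.

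Suppose that nodes $z,z'\in K$ contain the same state of $\mathcal M_i$. Let $u$ label a path from the initial node to $z$. Let $v$ label any path from $z$ to $z'$ that takes every edge of $K$. Then $\mathcal M_i$ loops on $v$, and takes the same transitions infinitely often on $uv^\omega$ as on $y$. Hence:

> $(\ast)$ $\mathcal M_i$ accepts $uv^\omega$ iff it accepts $y$.

*Unions.* The vertices of $H$ are the nonempty subsets of $Q$, with $Q$ initial. For every $q\in O$ there is an edge from $O$ to $O'$ labelled $a_{q,O'}$. Along a path of $H$, the current vertex is exactly the reachable set of $\mathcal A$, and $\mathcal A$ accepts the label of every infinite path. So some $\mathcal M_i$ accepts $y$.

Suppose that $z,z'\in K$ contain the same state of $\mathcal M_i$ but different sets $O,O'$. By symmetry, assume that there is $q\in O\setminus O'$. Choose $v$ to begin with the letter $a_{q,Q}$. After $uv$ the reachable set is $O'$, so the first letter of the next copy of $v$ ends all runs. Thus $uv^\omega\notin L(\mathcal A)$, while $\mathcal M_i$ accepts it by $(\ast)$. This is a contradiction, so $\mathcal M_i$ has at least $2^n-1$ states.

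*Intersections.* The vertices of $H$ are the permutations of $Q$, with any one of them initial. There is an edge from $\pi$ to $\pi'$ labelled $a_{\pi,\pi'}$. Along a path of $H$, call $\pi(q)$ the *rank* of $q$ when the current vertex is $\pi$. The rank never increases along a run of $\mathcal A$, and it decreases on accepting transitions. So $y\notin L(\mathcal A)$, and some $\mathcal M_i$ rejects $y$.

Suppose that $z,z'\in K$ contain the same state of $\mathcal M_i$ but different permutations $\pi,\pi'$. Then $\pi(q)>\pi'(q)$ for some $q$. On $v$, the automaton $\mathcal A$ can start in $q$, drop to rank $\pi'(q)$ by an accepting transition, and keep this rank until it ends in $q$. The state $q$ is reachable after $u$ by a run of constant rank. Thus $uv^\omega\in L(\mathcal A)$, while $\mathcal M_i$ rejects it by $(\ast)$. This is a contradiction, so $\mathcal M_i$ has at least $n!$ states. ∎
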